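\documentclass[prr,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cM}{\mathcal{M}_0}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Parent Hamiltonians of Jastrow--Feenberg Wavefunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many particles must interact at once in the parent Hamiltonian of a bosonic wavefunction whose logarithm contains correlations of order $k$. We assume $N\ge 2k-1$ particles and a continuously differentiable $k$-body correlation, while the lower correlations may be singular. In a periodic box of any dimension, or on any closed manifold, the parent Hamiltonian always contains an irreducible $(2k-1)$-body interaction. In $\R^d$ the same holds unless the highest correlation is a polynomial in the center of mass. For translation-invariant correlations with $k\ge3$ and any one-body factor, this exception lowers the order to exactly $2k-2$. As a consequence, the ground state of bosons with at most three-body forces is either of Jastrow form or contains irreducible correlations among more than $(N+1)/2$ particles. This holds in a periodic box or a subquartic trap, for bounded, Coulomb and one-dimensional contact interactions. We also bound from below the oscillation of the local energy of truncated wavefunctions, and construct models that show the role of the hypotheses.
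\end{abstract}

\maketitle

\section{Introduction}

Many-body systems with an explicit ground state are rare, and they have shaped much of our understanding of quantum fluids. A recurring structure among them is the Jastrow product of one- and two-body factors \cite{Jastrow55}. It is exact for the Calogero--Sutherland gas \cite{Calogero71,Sutherland71} and for the bright soliton of attractive bosons \cite{McGuire64}.

For a general Bose fluid, the Jastrow product is the beginning of the Feenberg expansion \cite{Feenberg69},
\begin{equation}\label{JF}
\Psi=e^{U},\qquad U=\sum_i u_1(x_i)+\sum_{i<j}u_2(x_i,x_j)+\dots+\sum_{i_1<\dots<i_k}u_k(x_{i_1},\dots,x_{i_k}).
\end{equation}
Every positive symmetric wavefunction of $N$ particles has this form with $k=N$. In practice the expansion is cut at a small $k$. The triplet term improves the description of liquid helium \cite{Chang77,Schmidt80}, and the local energy of one approximation suggests the correlations to be included in the next \cite{Holzmann06}. Correlations beyond pairs are now also represented by neural networks \cite{Luhanko26}.

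The Hamiltonians for which Eq.~(\ref{JF}) is exact have been studied for $k=2$. The three-dimensional case was treated by Calogero and Marchioro \cite{CM73}, homogeneous fluids by Kane et al.~\cite{Kane91}, and trapped one-dimensional systems by del Campo \cite{delCampo20}. Beau and del Campo \cite{BdC21} obtained the family in every dimension, including confinement. They found one-, two- and three-body potentials, and proposed higher correlations as a further direction. Later extensions to time-dependent states \cite{Yang22} and to graphs \cite{Sasmal26} retain the pair-product form.

Writing down the parent potential only requires differentiation. The harder question is whether its many-body terms are real, since they may add up to interactions among fewer particles. This is what happens to the three-body term of the Calogero--Sutherland model. In one dimension, such cancellations for $k=2$ are governed by a functional equation, studied in Refs.~\cite{Calogero75,Sutherland75,Inozemtsev84,Koprucki00}. They do not occur for nearest-neighbor products \cite{Baradaran17}, and the failure of the pair-product form for a two-body Hamiltonian has been examined in a simple model \cite{Walet03}. We are not aware of a corresponding result for any $k\geq3$. In particular, these works leave open whether a finite number of higher correlations can cancel the unwanted forces and produce new solvable models with pair interactions.

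In this work, we solve the cancellation problem for the highest term of the parent potential, at every order $k$ and in every dimension, when $u_k$ is continuously differentiable. The key observation is that a cancellation produces a solution of the free Hamilton--Jacobi equation that exists for all positive and negative times. Such solutions are affine in space. This fixes the body order of the parent Hamiltonian (Theorems \ref{T1} and \ref{T2}). For true ground states the required regularity is automatic in a wide class of potentials, and all the orders $3\le k\le (N+1)/2$ are then excluded for two- and three-body forces (Theorem \ref{T3}). Theorem \ref{T4} makes the obstruction quantitative.

\section{Parent Hamiltonians at arbitrary correlation order}\label{Sec:Parent}

The particles move in a space $M$ which is either $\R^d$ or a closed manifold, with $d\geq1$. By the latter we mean a compact connected Riemannian manifold without boundary, such as a periodic box or a sphere. We write $\bx=(x_1,\dots,x_N)$ and $x_S=(x_i)_{i\in S}$ for $S\subset\{1,\dots,N\}$. In $\R^d$ we put $X=\sum_ix_i$. We use units with $\hbar^2/2m=1$.

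The \emph{order} $\ord G$ of a measurable function on $M^N$ is the least $n$ such that $G=\sum_{|S|\le n}G_S(x_S)$ almost everywhere (a.e.), with measurable $G_S$. A potential of order $n$ thus contains an $n$-body force that no rearrangement can remove.

The order is detected by finite differences. Given a second configuration $\by$, let $e_i$ replace $x_i$ by $y_i$, and let $D_i=1-e_i$. Then $\ord G\le n$ if and only if all products of $n+1$ distinct $D_i$ annihilate $G$ for a.e.\ $(\bx,\by)$. Necessity is clear. Sufficiency follows by fixing a typical $\by$ in the identity
\begin{equation}\label{Hoeff}
G=\sum_S\ \prod_{i\in S}D_i\prod_{i\notin S}e_i\,G .
\end{equation}
One may instead average each $y_i$ against the same smooth, compactly supported probability density, which gives Hoeffding's decomposition \cite{Hoeffding48}. If $G$ is symmetric and of class $C^1$, or $C^1\cap W^{2,1}_{\rm loc}$, its terms then have the same properties.

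We shall use two cases repeatedly. Let $h_i=\delta_{x_i}-\delta_{y_i}$, which we call a dipole. For a symmetric function $w$ of $n\le N$ points, and for a homogeneous polynomial $P$ of degree $n$ on $\R^d$,
\begin{equation}\label{Diff}
D_1\cdots D_n\sum_{|S|=n}w(x_S)=\int w\,dh_1\cdots dh_n,\qquad
D_1\cdots D_nP(X)=P^{(n)}[x_1-y_1,\dots,x_n-y_n].
\end{equation}
Here $P^{(n)}$ is the constant tensor of $n$th derivatives. In particular, $\ord P(X)=n$ if $P\neq0$.

We call the state (\ref{JF}) \emph{admissible} if the $u_j$ are real and symmetric and satisfy two conditions:
\begin{itemize}
\item Each $u_j$ belongs to $C^1\cap W^{2,1}_{\rm loc}$ (for example, to $C^2$) outside a closed set of measure zero.
\item The highest function $u_k$ belongs to $C^1(M^k)$.
\end{itemize}
No isotropy, translation invariance or behavior at infinity is assumed. For $k\geq3$, the pair factor $e^{u_2}$ may be $r^\lambda$, $e^{-cr}$ or $e^{-(b/r)^5}$, where $r$ is the interparticle distance.

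The equation $(-\Delta+V)\Psi=0$, with $\Delta=\sum_i\Delta_i$, fixes the parent potential a.e.\ as
\begin{equation}\label{V}
V=\Delta U+\sum_i|\nabla_iU|^2 .
\end{equation}
The Hamiltonian factorizes as $\sum_i(-\nabla_i-\nabla_iU)\cdot(\nabla_i-\nabla_iU)$. Singular correlations may also require contact terms or boundary conditions. These do not change the function (\ref{V}), which is the object of our statements.

Grouping the terms of Eq.~(\ref{V}) by the set $R$ of particles that they involve gives
\begin{equation}\label{vn}
V=\sum_{n=1}^{2k-1}\sum_{|R|=n}v_n(x_R),\qquad
v_n(x_R)=\sum_{i\in R}\Bigg[\Delta_iu_n(x_R)+\sum_{\substack{S\cup T=R\\ i\in S\cap T}}\nabla_iu_{|S|}(x_S)\cdot\nabla_iu_{|T|}(x_T)\Bigg],
\end{equation}
where the pairs $(S,T)$ are ordered and $u_n=0$ for $n>k$. For $k=2$ and radial functions, these are the potentials of Ref.~\cite{BdC21}. Equation (\ref{vn}) shows that $\ord V\le 2k-1$. We next find when equality holds.

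\section{Irreducibility of the $(2k-1)$-body interaction}\label{Sec:Irr}

Let $k\ge2$ and $N\geq 2k-1$, and abbreviate $u=u_k$ and $v=v_{2k-1}$. Only the terms with $|S|=|T|=k$ and $S\cap T=\{i\}$ contribute to $v$. There are $(2k-1)!/[(k-1)!]^2$ of them. The function $v$ is therefore continuous and independent of the lower correlations.

Let $\cM$ be the vector space of signed measures $\nu=\sum_{j}a_j\delta_{z_j}$ with finitely many atoms and $\sum_ja_j=0$. It is spanned by the dipoles. The points $z_j$ are auxiliary, and their number is unrelated to $N$. We define
\begin{equation}\label{AphiK}
A(\nu)=\int \frac{u}{k!}\,d\nu^{\otimes k},\qquad
\varphi_\nu(x)=\int \frac{u(x,\cdot)}{(k-1)!}\,d\nu^{\otimes(k-1)},\qquad
K_\nu(x,y)=\int \frac{u(x,y,\cdot)}{(k-2)!}\,d\nu^{\otimes(k-2)} .
\end{equation}
The derivatives of $A(\nu)$ and $\varphi_\nu(x)$ in a direction $h\in\cM$ are $\int\varphi_\nu\,dh$ and $\int K_\nu(x,y)\,dh(y)$, respectively. Integrating $v$ term by term gives
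\begin{equation}\label{Q}
Q(\nu):=\frac{1}{(2k-1)!}\int v\,d\nu^{\otimes(2k-1)}=\int|\nabla\varphi_\nu|^2\,d\nu .
\end{equation}
For positive densities, the last expression is familiar from collective field theory \cite{Jevicki80} and from the geometry of optimal transport \cite{Otto01}. Here $\nu$ has both signs, so $Q$ is not a sum of squares.

By Eq.~(\ref{Diff}) and the continuity of $v$, we have $\ord V\le 2k-2$ exactly when $\int v\,dh_1\cdots dh_{2k-1}=0$ for all dipoles. A symmetric multilinear form vanishes if and only if its diagonal does. The same argument applies to $U$, and so
\begin{equation}\label{Crit}
\ord V\le2k-2\iff Q\equiv0\ \text{on }\cM,\qquad\qquad \ord U\le k-1\iff A\equiv0\ \text{on }\cM .
\end{equation}

Suppose that $Q\equiv0$. The derivative of Eq.~(\ref{Q}) in the direction $h$ is $\int\Gamma_\nu\,dh$, where
\begin{equation}\label{Gamma}
\Gamma_\nu(x)=|\nabla\varphi_\nu(x)|^2+2\sum_ja_j\nabla\varphi_\nu(z_j)\cdot\nabla_1K_\nu(z_j,x)
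\end{equation}
and $\nabla_1$ acts on the first argument. This derivative vanishes for every dipole. Hence $\Gamma_\nu$ does not depend on $x$.

We now fix $\nu\in\cM$, keep its weights $a_j$, and move its atoms according to
\begin{equation}\label{Flow}
\dot z_j=\nabla\varphi_{\nu(t)}(z_j),\qquad \nu(t)=\sum_ja_j\delta_{z_j(t)},\qquad\nu(0)=\nu .
\end{equation}
The right-hand side is continuous in the positions. Peano's theorem provides a maximal solution on an open interval $I\ni0$; uniqueness is not needed. Since $u$ is $C^1$, the function $\varphi_{\nu(t)}(x)$ is $C^1$ in $(t,x)$. The chain rule and Eq.~(\ref{Gamma}) give
\begin{equation}
\partial_t\varphi_{\nu(t)}(x)=\sum_ja_j\dot z_j\cdot\nabla_1K_{\nu(t)}(z_j,x)=\tfrac12\Gamma_{\nu(t)}-\tfrac12|\nabla\varphi_{\nu(t)}(x)|^2 .
\end{equation}
Thus $\Theta(t,x)=\varphi_{\nu(t)}(x)-\frac12\int_0^t\Gamma_{\nu(s)}ds$ is a $C^1$ solution on $I\times M$ of the free Hamilton--Jacobi equation
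\begin{equation}\label{HJ}
\partial_t\Theta+\tfrac12|\nabla\Theta|^2=0 .
\end{equation}

Two classical properties of such solutions are proved in Appendix \ref{AppHJ}:
\begin{enumerate}
\item[(i)] Every integral curve of $\nabla\Theta$ is a minimizing geodesic with constant speed.
\item[(ii)] If $I=\R$, then $\Theta(0,\cdot)$ is constant when $M$ is closed, and affine when $M=\R^d$.
\end{enumerate}
The atoms $z_j(t)$ follow integral curves of $\nabla\Theta$. By (i) they stay in a compact set during any bounded time interval, so the maximal solution has $I=\R$. Collisions between atoms cause no difficulty, because $u$ is $C^1$ everywhere. Property (ii) therefore applies to $\varphi_\nu=\Theta(0,\cdot)$, for every $\nu\in\cM$.

If $M$ is closed, $\varphi_\nu$ is constant and $kA(\nu)=\int\varphi_\nu\,d\nu=0$. By Eq.~(\ref{Crit}), $\ord U<k$.

If $M=\R^d$, then $\varphi_\nu(x)=b_\nu+p_\nu\cdot x$. The derivative of $A$ in the direction $h$ is $p_\nu\cdot\int x\,dh$, so $A(\nu)$ depends only on the first moment of $\nu$:
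\begin{equation}\label{AP}
A(\nu)=P\Big(\int x\,d\nu\Big),\qquad P(\xi):=A\Big(\sum_{\alpha=1}^d\xi_\alpha(\delta_{\hat e_\alpha}-\delta_0)\Big).
\end{equation}
Here the $\hat e_\alpha$ are the coordinate unit vectors, and $P$ is a homogeneous polynomial of degree $k$. By polarization and Eq.~(\ref{Diff}), the first identity in Eq.~(\ref{AP}) is equivalent to $\ord[U-P(X)]\le k-1$. Conversely, this identity implies $\nabla\varphi_\nu=\nabla P(\int x\,d\nu)$, whence $Q(\nu)=|\nabla P|^2\sum_ja_j=0$. We have proved the following.

\begin{theorem}\label{T1}
Let the state (\ref{JF}) be admissible, with $\ord U=k\geq2$ and $N\ge2k-1$. On a closed manifold, $\ord V=2k-1$. In $\R^d$, one has $\ord V<2k-1$ if and only if
\begin{equation}\label{Exc}
U=P(X)+W,\qquad \ord W\le k-1,
\end{equation}
for a nonzero homogeneous polynomial $P$ of degree $k$.
\end{theorem}

\section{Center-of-mass correlations and confining potentials}

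We turn to the exceptional states (\ref{Exc}) with $k\geq3$. Let $\cT=\sum_i\nabla_i$ be the generator of translations. In the usual description of a trapped fluid, the functions $u_2,\dots,u_k$ depend on relative coordinates and the confinement enters through $u_1$. Then $\cT U=\sum_i\nabla u_1(x_i)$, so that
\begin{equation}\label{TI}
\ord\cT U\le1
\end{equation}
for each Cartesian component. Adding a quadratic function of $X$ to $U$ preserves this property.

From Eq.~(\ref{Exc}) we have $\nabla_iU=\nabla P(X)+\nabla_iW$ and $\cT W=\cT U-N\nabla P(X)$. Substitution in Eq.~(\ref{V}) yields
\begin{equation}\label{Vexc}
V=-N|\nabla P(X)|^2+2\nabla P(X)\cdot\cT U+\sum_i|\nabla_iW|^2+\Delta U .
\end{equation}
The first term is a nonzero homogeneous polynomial of degree $2k-2$ in $X$, and its order is exactly $2k-2$. Under condition (\ref{TI}), the second and fourth terms have order at most $k\le2k-3$.

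For the third term, note that $\sum_{|S|=k}u(x_S)-P(X)$ is $C^1$ and has order at most $k-1$. By Eq.~(\ref{Hoeff}) it is a sum of $C^1$ functions of at most $k-1$ particles. Hence $W$ is a sum of a.e.\ differentiable functions of at most $k-1$ particles. Each product in $|\nabla_iW|^2$ then involves at most $2k-3$ particles. Nothing can cancel the first term of Eq.~(\ref{Vexc}), and the order of $V$ is determined in all cases.

\begin{theorem}\label{T2}
Let the state (\ref{JF}) in $\R^d$ be admissible, with $\ord U=k\ge3$ and $N\geq2k-1$. Assume Eq.~(\ref{TI}), which holds for translation-invariant correlations with any one-body factor. Then $\ord V=2k-2$ if $U$ has the form (\ref{Exc}), and $\ord V=2k-1$ otherwise.
\end{theorem}

\section{List of models}

The first two families below realize the two alternatives of Theorem \ref{T2}. The last two show what happens when a hypothesis is removed.

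\subsection{Triplet-correlated fluids in $d$ spatial dimensions}

For $k=3$, write $u_{ijl}=u_3(x_i,x_j,x_l)$. The highest term in Eq.~(\ref{vn}) is
\begin{equation}
v_5=2\sum_{i=1}^5\ \sum_{\{j,l\},\{m,n\}}\nabla_iu_{ijl}\cdot\nabla_iu_{imn},
\end{equation}
where the inner sum runs over the three pairings of the other four particles. In a periodic box this force is irreducible whenever the triplet correlation is.

In $\R^d$, suppose that $u_k\not\equiv0$ tends to zero when any one of its arguments goes to infinity. An example is $u_3=\lambda\exp[-(r_{12}^2+r_{13}^2+r_{23}^2)/r_0^2]$. If $\ord U<k$, or if Eq.~(\ref{Exc}) holds, then
\begin{equation}
D_1\cdots D_ku_k=P^{(k)}[x_1-y_1,\dots,x_k-y_k],
\end{equation}
with $P=0$ in the first case. The left side has a finite limit as $y_1\to\infty$, so $P=0$ in both cases. Sending $y_1,\dots,y_k$ to infinity in turn gives $u_k\equiv0$, a contradiction. Every admissible state with a decaying $k$-body correlation thus has $\ord V=2k-1$ for $N\geq 2k-1$, whatever its lower correlations are.

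\subsection{Polynomial model with $(2k-2)$-body interactions}

For $d=1$ and $k\ge3$, consider the normalizable state with
\begin{equation}
U=-\sum_i\Big(x_i-\frac XN\Big)^k-\sum_ix_i^{2k}.
\end{equation}
In the binomial expansion, the terms $X^{k-j}\sum_ix_i^j$ with $j\ge2$ have order at most $k-1$. Those with $j=0,1$ add up to $P(X)=(k-1)N(-X/N)^k$. Equation (\ref{TI}) holds, so $\ord V=2k-2$ for $N\geq2k-1$.

\subsection{Cubic model with pairwise interactions}\label{Sec:Cubic}

Condition (\ref{TI}) cannot be dropped. For $d=1$, put $s=X/\sqrt N$ and
\begin{equation}
U_0=4s^3-3s|\bx|^2,\qquad \partial_iU_0=\frac{12s^2-3|\bx|^2}{\sqrt N}-6sx_i .
\end{equation}
This is a known cubic solution of $|\nabla U_0|^2=9|\bx|^4$ \cite{Tkachev10}, oriented so as to be permutation symmetric. It has order three, while its parent potential
\begin{equation}
V=9\Big(\sum_ix_i^2\Big)^2+(12-6N)s
\end{equation}
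is pairwise and of quartic growth.

The function $e^{U_0}$ is not normalizable. The choice $U=U_0-\sum_ix_i^4$ gives a normalizable ground state of order three. Its parent potential is a sextic polynomial with at most three-body terms.

\subsection{Higher-order McGuire solitons}\label{Sec:McG}

Continuous differentiability of $u_k$ cannot be weakened to Lipschitz continuity. For $d=1$, even $k$ and $c>0$, take
\begin{equation}
U=-c\sum_{|S|=k}\Big(\max_{i\in S}x_i-\min_{i\in S}x_i\Big).
\end{equation}
This state is normalizable in the relative coordinates, and for $k=2$ it is McGuire's soliton \cite{McGuire64}. Weights of this type also occur for diffusions that interact through their ranks \cite{Pal08}.

At $x_i=0$ and $y_i=1$ one finds $D_1\cdots D_kU=2c$, so $\ord U=k$. In each ordering sector $U$ is linear, and its coefficients in different sectors are permutations of one another. The potential (\ref{V}) is therefore constant away from collisions. The only interactions are the contact terms in $\Delta U$, each of which involves at most $k$ particles.

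\section{Reverse-engineering the correlation order for given interactions}

\subsection{Exact ground states}

We now start from a Hamiltonian and ask where the expansion of its ground state can stop. No regularity of the $u_j$ is assumed. We consider potentials
\begin{equation}\label{Class}
V=\Delta J+V_b ,
\end{equation}
where $V_b$ is real, symmetric and locally bounded. The function $J$ is a symmetric sum of real one- and two-body functions that are globally Lipschitz, and $C^2$ outside closed sets of measure zero. The Laplacian is taken in the sense of distributions, and $\ord V$ refers to the function defined away from the singular set.

This class contains the usual singular interactions. Let $\theta$ be smooth, with $\theta(r)=r$ near zero and $\theta$ constant beyond a small radius. Up to bounded terms, $J=\frac{q}{2(d-1)}\sum_{i<j}\theta(r_{ij})$ produces the interaction $q/r_{ij}$ for $d\geq2$. Likewise, $J=\frac q4\sum_{i<j}\theta(r_{ij})$ produces $q\delta(x_i-x_j)$ for $d=1$. Fixed Coulomb centers are included through one-body terms.

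Let $\Psi\not\equiv0$ be a nonnegative symmetric weak solution of $(-\Delta+V)\Psi=E\Psi$, such as the ground state. Appendix \ref{AppReg} shows that $\Psi>0$ and that $U=\ln\Psi$ has two properties:
\begin{align}
&U-J\in C^1\cap W^{2,1}_{\rm loc}(M^N),\label{Reg}\\
&V_b=o(|\bx|^{2k-2})\ \Longrightarrow\ U=o(|\bx|^k)\qquad(M=\R^d,\ k\geq2,\ |\bx|\to\infty).\label{Growth}
\end{align}

Suppose that $k=\ord U$ satisfies $3\le k\le(N+1)/2$. Since $\ord J\le2$, the function $U-J$ also has order $k$. By Eq.~(\ref{Reg}), its Hoeffding decomposition consists of $C^1\cap W^{2,1}_{\rm loc}$ functions. Restoring $J$ changes only $u_1$ and $u_2$. Thus $\Psi$ is admissible, its parent potential is $V-E$, and Theorems \ref{T1} and \ref{T2} apply.

Moreover, $U=o(|\bx|^k)$ rules out the exception (\ref{Exc}). Indeed, take $x_1=\dots=x_k=t\xi$ and set all the other $x_i$ and all $y_i$ to zero. Since $U$ is continuous, Eqs.~(\ref{Diff}) and (\ref{Exc}) give $D_1\cdots D_kU=k!\,P(\xi)\,t^k$. Letting $t\to\infty$ forces $P=0$. This establishes the following result.

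\begin{theorem}\label{T3}
Let $\Psi\not\equiv0$ be a nonnegative symmetric weak solution for the potential (\ref{Class}). Suppose that $k=\ord\ln\Psi$ satisfies $3\le k\le(N+1)/2$. If $M$ is closed, or if $M=\R^d$ and $V_b=o(|\bx|^{2k-2})$, then $\ord V=2k-1$. If $M=\R^d$ and Eq.~(\ref{TI}) holds, then $\ord V\geq2k-2$ with no condition on growth.
\end{theorem}

For translation-invariant interactions in a harmonic trap the center of mass separates. The ground state is a Gaussian in $X$ times a translation-invariant function, so Eq.~(\ref{TI}) holds. It also holds for a self-bound system at rest. Since $2k-2\geq4$, we obtain a gap in the possible correlation orders.

\begin{corollary}
Let the potential (\ref{Class}) contain at most three-body forces. Assume one of the following:
\begin{enumerate}
\item[(a)] $M$ is closed;
\item[(b)] $M=\R^d$ and $V_b=o(|\bx|^4)$;
\item[(c)] $M=\R^d$, the interactions are translation invariant, and the system is harmonically trapped or self-bound and at rest.
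\end{enumerate}
Then a ground state either has the Jastrow form $\prod_ig(x_i)\prod_{i<j}f(x_i,x_j)$, or satisfies $\ord\ln\Psi>(N+1)/2$.
\end{corollary}

The Jastrow alternative is realized by coupled oscillators and by McGuire's soliton. It is absent for a bounded potential of order exactly two on a closed manifold, with $N\geq3$. In that case $J=0$, so Theorem \ref{T1} also excludes $k=2$, while $k\le1$ would give $\ord V\le1$.

The models of Sec.~\ref{Sec:Cubic} show that some hypothesis is needed in $\R^d$. They also show that, for $k=3$, the condition $o(|\bx|^4)$ in Theorem \ref{T3} cannot be replaced by $O(|\bx|^4)$.

\subsection{Local energy of truncated wavefunctions}

Let $M$ be closed with diameter $L$. We measure the irreducible $k$-body correlation of an admissible state, and the force that it generates, by suprema over dipoles,
\begin{equation}
\omega=\sup\Big|\int u_k\,dh_1\cdots dh_k\Big|,\qquad \Omega=\sup\Big|\int v_{2k-1}\,dh_1\cdots dh_{2k-1}\Big| .
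\end{equation}
An extremal argument, given in Appendix \ref{AppBound}, yields
\begin{equation}\label{Omega}
\Omega\ \ge\ \binom{2k-2}{k-1}\Big(\frac{k!}{k^k}\Big)^2\frac{\omega^2}{L^2}.
\end{equation}

Suppose that $\Psi$ is used as a trial state for $-\Delta+V'$, with $\ord V'\le2k-2$. Its local energy is $E_{\rm loc}=V'-V$. Choose $2k-1$ disjoint blocks of $n=\lfloor N/(2k-1)\rfloor$ particles, and apply to $E_{\rm loc}$ the product of the block differences $1-\prod_{i\in B}e_i$. Only terms that contain a particle from every block survive. The result is minus a sum of $n^{2k-1}$ integrals $\int v_{2k-1}\,dh_{i_1}\cdots dh_{i_{2k-1}}$.

Now place all the dipoles of each block near the corresponding dipole of a configuration that attains $\Omega$. On sets of positive measure, the modulus of the sum is then arbitrarily close to $n^{2k-1}\Omega$. The same quantity is a sum of $4^{k-1}$ differences of values of $E_{\rm loc}$. Hence $4^{k-1}\osc E_{\rm loc}\geq n^{2k-1}\Omega$, where $\osc$ is the essential supremum minus the essential infimum. With $\binom{2k-2}{k-1}\geq4^{k-1}/(2k-1)$, we arrive at the following bound.

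\begin{theorem}\label{T4}
Let the state (\ref{JF}) be admissible on a closed manifold of diameter $L$, with $k\geq2$ and $N\geq2k-1$. For every potential $V'$ of order at most $2k-2$,
\begin{equation}
\osc E_{\rm loc}\ \geq\ \frac{1}{2k-1}\Big(\frac{k!}{k^k}\Big)^2\Big\lfloor\frac{N}{2k-1}\Big\rfloor^{2k-1}\frac{\omega^2}{L^2}.
\end{equation}
\end{theorem}

The constant does not depend on the dimension or on the lower correlations. The power of $N$ is optimal at fixed $u_k$, as one sees by taking for $V'$ the potential (\ref{vn}) without its highest term.

\section{Discussion and conclusions}

We have extended the parent Hamiltonians of Ref.~\cite{BdC21} to correlations of any order and determined when their highest interaction can be removed. For a continuously differentiable $k$-body correlation, this never happens on a closed manifold. In $\R^d$ it happens only for polynomials in the center of mass. For translation-invariant correlations with $k\geq3$ and any one-body factor, the body order is exactly $2k-1$ or $2k-2$.

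The Jastrow family is therefore complete in a strong sense. Under the hypotheses of the Corollary, allowing triplet, quadruplet or any correlations up to order $(N+1)/2$ adds no Hamiltonian with at most three-body forces. This resembles the theorem of Marcinkiewicz, by which a cumulant expansion either stops at second order or does not stop \cite{Marcinkiewicz39}. Our statements concern exactness and the range of the local energy. They do not bound its variance, and they are compatible with the accurate energies obtained from truncated expansions.

Several questions remain open. We do not know which orders strictly between $(N+1)/2$ and $N$ occur for pair interactions. Hard-core and Lennard-Jones ground states are not covered by Theorem \ref{T3}, since their highest correlation may be singular. The models of Sec.~\ref{Sec:McG} show that singular solutions of $Q\equiv0$ exist at arbitrarily high order, and it would be interesting to classify them. Finally, fermionic and complex wavefunctions need a different argument, because ours uses a real logarithm.

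\appendix

\section{Solutions of the free Hamilton--Jacobi equation}\label{AppHJ}

The argument is the standard calibration of characteristics; see Refs.~\cite{Fathi03,Caffarelli10} for closely related results. We include it because only $C^1$ regularity is available.

Let $\Theta\in C^1(I\times M)$ solve Eq.~(\ref{HJ}). Along any $C^1$ curve $\gamma$, and for $s<t$,
\begin{equation}\label{Calib}
\Theta(t,\gamma(t))-\Theta(s,\gamma(s))=\frac12\int_s^t\big(|\dot\gamma|^2-|\dot\gamma-\nabla\Theta|^2\big)\,d\tau .
\end{equation}
Taking a minimizing geodesic from $x$ to $y$ gives
\begin{equation}\label{Lax}
\Theta(t,y)-\Theta(s,x)\le\frac{\dist(x,y)^2}{2(t-s)} .
\end{equation}
If $\dot\gamma=\nabla\Theta$, these two relations and the Cauchy--Schwarz inequality imply
\begin{equation}
(t-s)\int_s^t|\dot\gamma|^2\le\dist(\gamma(s),\gamma(t))^2\le\Big(\int_s^t|\dot\gamma|\Big)^2\le(t-s)\int_s^t|\dot\gamma|^2 .
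\end{equation}
Equality holds throughout, so $\gamma$ is minimizing and has constant speed. This proves (i).

Let $I=\R$, fix $x$, and put $p=\nabla\Theta(0,x)$. By Peano's theorem there is a maximal integral curve with $\gamma(0)=x$. By (i) it is defined on all of $\R$ and satisfies $\dist(x,\gamma(t))=|p||t|$. On a closed manifold this forces $p=0$, so $\Theta(0,\cdot)$ is constant.

In $\R^d$ we have $\gamma(t)=x+tp$, and Eq.~(\ref{Calib}) gives $\Theta(t,x+tp)=\Theta(0,x)+t|p|^2/2$. For $t>0$, apply Eq.~(\ref{Lax}) from $(0,y)$ to $(t,x+tp)$, and from $(-t,x-tp)$ to $(0,y)$. The two inequalities combine into
\begin{equation}
\big|\Theta(0,y)-\Theta(0,x)-p\cdot(y-x)\big|\le\frac{|y-x|^2}{2t}.
\end{equation}
The limit $t\to\infty$ proves (ii).

\section{Regularity and growth of ground states}\label{AppReg}

We remove the singular part of the potential with the factor $e^J$, as is done for Coulomb wavefunctions in Ref.~\cite{HO01}. A weak solution is a function $\Psi\in H^1_{\rm loc}$ such that
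\begin{equation}
\int\big[\nabla\Psi\cdot\nabla\eta-\nabla J\cdot\nabla(\Psi\eta)+(V_b-E)\Psi\eta\big]=0
\end{equation}
for every compactly supported Lipschitz function $\eta$. Put $\Psi=e^J\chi$ and $\eta=e^{-J}\zeta$, with $\zeta$ smooth. The terms $\chi\nabla J\cdot\nabla\zeta$ cancel, and $\chi\in H^1_{\rm loc}$ is a weak solution of
\begin{equation}\label{chi}
\Delta\chi+2\nabla J\cdot\nabla\chi+\big(|\nabla J|^2+E-V_b\big)\chi=0 .
\end{equation}
The coefficients are locally bounded.

We use two standard facts \cite{GT}. First, interior $L^p$ regularity for the Laplacian, iterated with the Sobolev embedding, gives $\chi\in W^{2,p}_{\rm loc}$ for all finite $p$. In particular, $\chi\in C^1$. Second, a nonnegative solution on a ball $B_{4\rho}$ obeys Harnack's inequality $\sup_{B_\rho}\chi\le C\inf_{B_\rho}\chi$ (Theorem 8.20 of Ref.~\cite{GT}). In Euclidean space, $C$ depends only on the dimension and on bounds for $\rho$ times the first-order coefficient and $\rho^2$ times the zeroth-order coefficient.

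Since $M^N$ is connected, $\chi>0$, and Eq.~(\ref{Reg}) follows. Dividing Eq.~(\ref{chi}) by $\chi$ shows that $\Delta U+|\nabla U|^2=V-E$ a.e.

For Eq.~(\ref{Growth}), let $R\geq4$ and define
\begin{equation}
m_R=1+\sup|\nabla J|+\sup_{|\bx|\le2R}|E-V_b|^{1/2}=o(R^{k-1}).
\end{equation}
On balls of radius $\rho=1/m_R$ centered in $|\bx|\le R$, the Harnack constant is independent of $R$. Each point of this region is joined to the origin by a chain of $O(Rm_R)$ such balls. Hence $|\ln\chi(\bx)-\ln\chi(0)|\le C'Rm_R=o(R^k)$. Since $J=O(R)$, Eq.~(\ref{Growth}) follows.

\section{Lower bound on the highest interaction}\label{AppBound}

Let $\mathcal B$ be the set of signed Borel measures on the closed manifold $M$ with zero mass and total variation at most $2$. It is convex and weak-$*$ compact. Equations (\ref{AphiK}) and (\ref{Q}) extend to Borel measures. The function $A$ is weak-$*$ continuous on $\mathcal B$, because $u$ is a uniform limit of sums of products of continuous one-body functions.

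Put $a=k!\max_{\mathcal B}|A|$. The polarization identity reads
\begin{equation}
\int u\,dh_1\cdots dh_k=\frac{k^k}{2^k}\sum_{\epsilon_1,\dots,\epsilon_k=\pm1}\epsilon_1\cdots\epsilon_k\,A\Big(\frac1k\sum_j\epsilon_jh_j\Big),
\end{equation}
and gives $a\geq k!\,\omega/k^k$. We may assume $a>0$. Replacing $u$ by $-u$ leaves $v$ unchanged, so we may also assume that $A$ attains the value $a/k!$ at some $\nu\in\mathcal B$.

At this maximum, $\int\varphi_\nu\,d(\mu-\nu)\le0$ for every $\mu\in\mathcal B$. Choose for $\mu$ the dipole at a maximum and a minimum of $\varphi_\nu$. Let $\nu_\pm$ be the positive and negative parts of $\nu$, which have the same mass, at most one. Then
\begin{equation}
\osc\varphi_\nu\le\int\varphi_\nu\,d\nu\le\nu_+(M)\osc\varphi_\nu\le\osc\varphi_\nu .
\end{equation}
Thus $\osc\varphi_\nu=kA(\nu)=a/(k-1)!$. Moreover, $\nu_+$ and $\nu_-$ are probability measures carried by the maxima and the minima of $\varphi_\nu$. In particular, $\nabla\varphi_\nu=0$ on the support of $\nu$.

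The second term of Eq.~(\ref{Gamma}), now an integral against $\nu$, therefore vanishes. Differentiating both expressions in Eq.~(\ref{Q}) along $h=\delta_x-\delta_y$ gives
\begin{equation}
\frac1{(2k-2)!}\int v\,d\nu^{\otimes(2k-2)}\,dh=|\nabla\varphi_\nu(x)|^2-|\nabla\varphi_\nu(y)|^2 .
\end{equation}
The measure $\nu=\iint(\delta_z-\delta_{z'})\,d\nu_+(z)\,d\nu_-(z')$ is an average of dipoles, so the left side is at most $\Omega/(2k-2)!$. On the right, take $y$ at a maximum of $\varphi_\nu$ and $x$ at a maximum of $|\nabla\varphi_\nu|$. The latter maximum is at least $\osc\varphi_\nu/L$. We obtain $\Omega\geq\binom{2k-2}{k-1}a^2/L^2$, which implies Eq.~(\ref{Omega}).

\end{document}
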